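\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{ourtheorem}{Theorem}
\newtheorem{ourcorollary}[ourtheorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\HD}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\CFA}{\widehat{\mathit{CFA}}}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\be}{\boldsymbol\beta}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pin}{Pin}

\begin{document}

\title[Immersed curves with integral coefficients]{Immersed curves with integral coefficients for manifolds with torus boundary}
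\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the integral bordered Floer module of a 3-manifold with torus boundary is represented, over every field, by closed immersed curves with local systems, and we determine exactly when it is represented by such curves over $\Z$. The curves are invariants of the manifold, and their intersections compute the Heegaard Floer homology of any gluing. As an application we prove the L-space gluing theorem over every field and over $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

Ozsv\'ath and Szab\'o defined the Heegaard Floer homology $\HF(Y)$ of a closed oriented 3-manifold over the integers \cite{OS1}, although much of the later theory was developed only over $\F_2$. Abouzaid and Manolescu \cite{AM} have since given the integral theory canonical signs, and these are the signs we use. The coefficients matter. Cheng, Li, and Wang \cite{CLW} recently found torsion of every order in the knot Floer homology of knots in $S^3$, and in $\HF$ of integer homology spheres.

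Bordered Floer homology \cite{LOT} computes $\HF(Y;\F_2)$ by cutting $Y$ along a surface. When the surface is a torus, Hanselman, Rasmussen, and Watson \cite{HRW} showed that the invariant of each piece is a collection of closed immersed curves with local systems, and that gluing amounts to intersecting the curves. From this they deduced a criterion for $Y$ to be an L-space. They expected the same results over other fields, and perhaps over $\Z$, but lacked a bordered theory with signs. Outside characteristic two, the closest results concern knot complexes \cite{KWZ} and Dehn surgery on nullhomologous knots \cite{Ha}.

Knowles and Petkova \cite{KP} introduced signs for nice bordered diagrams with torus boundary, building on the sign assignments of \cite{OSS}. To such a diagram $\HD$ they attach a module $\CFA(\HD;\Z)$ and a type $D$ structure. They prove that these are independent of the auxiliary choices made on $\HD$, and that pairing them gives the combinatorial homology of the glued diagram. Independence of the diagram is their Conjecture~2.

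In this paper we determine the structure of their module. We repackage it as an object $X(\HD)$, which we call a \emph{torus complex}. Let $M$ be a compact, connected, oriented 3-manifold with torus boundary, and let $T$ be $\partial M$ with an open disk removed. A \emph{multicurve} over a ring $\kk$ is a finite set of distinct, oriented, primitive free homotopy classes of closed curves in $T$, each carrying a nonzero local system of free $\kk$-modules of finite rank. Its \emph{shape} records only the curves and the ranks. Every multicurve $\gamma$ has a torus complex $X(\gamma)$.

\begin{ourtheorem}\label{thm:main}
Let $M$ be a bordered 3-manifold with torus boundary.
\begin{enumerate}
\item[(a)] Up to equivalence and parity shift, $X(\HD)$ is an invariant $X(M)$ of $M$. So is the quasi-isomorphism type of $\CFA(\HD;\Z)$, for each class of sign assignments.
\item[(b)] For every field $\kk$ there is a unique multicurve $\gamma_\kk(M)$ with $X(M)\otimes\kk\simeq X(\gamma_\kk(M))$. Up to reversing all orientations, it is independent of the parametrization of $\partial M$.
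\item[(c)] Let $\kk$ be a subring of $\Q$. Then $X(M)\otimes\kk$ is equivalent to the complex of a multicurve over $\kk$ if and only if $\gamma_{\F_p}(M)$ has the shape of $\gamma_\Q(M)$ for every prime $p$ not invertible in $\kk$. For a given $M$ the shapes differ for only finitely many $p$. For every $p$ they differ for some knot exterior in $S^3$.
\end{enumerate}
\end{ourtheorem}

Thus the expectation of \cite{HRW} is correct over every field. Over $\Z$ it fails, and a change of shape at some prime is the only obstruction.

A \emph{crossing} of two curves $\delta,\delta'$ is an orbit of pairs of lifts to the universal cover of $T$ whose ends are linked. Equivalently, it is a transverse intersection of their hyperbolic geodesics. Let $i(\delta,\delta')$ be the number of crossings.

\begin{ourtheorem}\label{thm:pair}
Let $M_0$ and $M_1$ be bordered 3-manifolds with torus boundary, and let $Y=-M_0\cup M_1$ be glued using the parametrizations. For every commutative ring $\kk$ there is an isomorphism of relatively $\Z/2$-graded modules
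\[\HF(Y;\kk)\cong H_*\big(\Mor(X(M_0),X(M_1))\otimes\kk\big).\]
If $\kk$ is a field and $\gamma_\kk(M_0)=\{(\delta_i,E_i)\}$, $\gamma_\kk(M_1)=\{(\delta'_j,E'_j)\}$, then
\[\dim\HF(Y;\kk)=\sum_{i,j}\rk E_i\,\rk E'_j\; i(\delta_i,\delta'_j)+2\sum_{\delta'_j=\delta_i^{\pm1}}\dim\Hom(E_i,E'_j),\]
where $\Hom$ denotes maps of local systems. The first sum is graded by the signs of the crossings, and the second is divided equally between the two parities.
\end{ourtheorem}

A rational homology sphere $Y$ is an \emph{L-space over $\kk$} if $\HF(Y;\kk)$ is free of rank $|H_1(Y)|$. Let $\LL^\circ_\kk(M)\subset\Q P^1$ be the interior of the set of slopes whose Dehn fillings are L-spaces over $\kk$.

\begin{ourtheorem}\label{thm:L}
Let $\kk$ be a field or $\Z$, and let $M_0,M_1$ be irreducible with incompressible torus boundary. Then $-M_0\cup M_1$ is an L-space over $\kk$ if and only if
\[\LL^\circ_\kk(M_0)\cup\LL^\circ_\kk(M_1)=\Q P^1.\]
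Moreover, $\LL^\circ_\kk(M_i)$ is either empty or equal to $\LL^\circ_\Q(M_i)$.
\end{ourtheorem}

\begin{ourcorollary}\label{cor}
If an irreducible integer homology sphere $Y$ contains an incompressible torus, then $\dim\HF(Y;\Q)>1$.
\end{ourcorollary}

For $\kk=\F_2$, the analogues of Theorems~\ref{thm:main}(b), \ref{thm:pair}, and \ref{thm:L} are the main results of \cite{HRW}. The $\F_2$ version of the corollary is due to Eftekhary \cite{Ef2}; it leaves open that the extra homology is all torsion.

Several ideas in the proofs come from earlier work. Testing a diagram against arcs follows Auroux \cite{Au} and Lekili--Perutz \cite{LP}. The two exact triangles that we use to encode a torus complex appear in Eftekhary's splicing formula \cite{Ef1}. The classification by curves is in the spirit of \cite{HKK}, and we obtain it from the theory of string algebras \cite{CB,Kr}. Our sign formula extends that of Gallais for grids \cite{Ga}, where the comparison with holomorphic signs is known \cite{Sa1,AM}. Unlike \cite{KP}, we use holomorphic curves. We treat only the hat theory, and we make no use of type $D$ structures.

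\subsection*{Organization}
Section~\ref{sec:back} recalls the integral theory and computes its signs on nice diagrams. Section~\ref{sec:arcs} studies the complexes of arcs in a bordered diagram. Section~\ref{sec:alg} develops the algebra of torus complexes, and Section~\ref{sec:X} defines $X(\HD)$. We prove Theorem~\ref{thm:pair} in Section~\ref{sec:pair}, Theorem~\ref{thm:main} in Section~\ref{sec:inv}, and Theorem~\ref{thm:L} in Section~\ref{sec:L}.

\section{Background}\label{sec:back}

All complexes are $\Z/2$-graded and free of finite rank. On homomorphisms we use the differential $d\varphi=\partial\varphi-(-1)^{|\varphi|}\varphi\partial$, so an odd chain map anticommutes with $\partial$.

\subsection{Floer complexes over $\Z$}
Let $F$ be a compact oriented surface with boundary. A \emph{system} is an ordered $n$-tuple of disjoint oriented circles, each of whose complementary regions meets $\partial F$. For an admissible pair of systems, $\CF(A,B)$ denotes the sutured Floer complex over $\Z$ with the orientations of \cite{AM}. These come from the framings of the two tori by the unit tangent vectors of the curves. Closed manifolds are included by deleting a disk around the basepoint. The $A$-boundary of a domain from $x$ to $y$ runs from $x$ to $y$.

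We use the following properties. See \cite{OS1,OS2,JTZ} for the constructions and \cite{AM,Se} for the signs.
\begin{itemize}
\item[(F1)] Triangle counts give products $\CF(A',A)\otimes\CF(A,B)\to\CF(A',B)$ that satisfy the graded Leibniz rule and are associative up to homotopy. Only nonnegative domains that vanish along $\partial F$ are counted. Up to homotopy, these structures do not depend on the almost complex structure.
\item[(F2)] Suppose $A'$ is obtained from $A$ by isotopies, handleslides, reordering, and reversing curves. Then $H_*\CF(A',A)\cong H_*((S^1)^n)$. Multiplication by a generator $\theta$ of the top degree is a homotopy equivalence $\Psi$, the \emph{transition map}. A product of top generators is a top generator. If the moves avoid a point $w$, then $\theta$ can be chosen so that $\Psi$ is a filtered equivalence for the filtration by multiplicity at $w$. The same holds for moves of $B$.
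\item[(F3)] If $A'$ is obtained from $A$ by an isotopy of $F$ preserving $B$, or by reversing a curve, then $\Psi$ is homotopic to the tautological identification of the two complexes, up to a sign independent of $B$.
\end{itemize}

\subsection{Signs on nice diagrams}\label{ssec:nice}
A diagram is \emph{nice} if every region not meeting $\partial F$ is a bigon or a rectangle. Its differential counts empty embedded bigons and rectangles \cite{SW}, which we call \emph{flows}.

A flow is tiled by regions. By additivity of the Euler measure, a rectangle contains no bigon tile and a bigon contains exactly one. Hence the curve segments inside a rectangle join opposite edges. Inside a bigon, the $A$-segments are nested around the bigon tile, and so are the $B$-segments. Cutting a flow along $B$ divides it into \emph{rows}, and cutting along $A$ divides it into \emph{columns}. In both cases every row meets every column.

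A generator $x$ determines a signed permutation matrix $P_x\in O(n)$: if $x$ contains a point of $A_i\cap B_j$ with sign $\epsilon$, then $P_xe_j=\epsilon e_i$. Its parity is given by $(-1)^{|x|}=\det P_x$. For a flow $\phi\colon x\to y$, let $v(\phi)$ be the unit vector in the direction of $\sum\pm e_i$. The sum is over the $A$-edges of $\phi$, and the sign is positive when the boundary orientation agrees with that of $A_i$. Then $P_y=r_{v(\phi)}P_x$, where $r_v$ is the reflection in $v^\perp$.

Let $\Pin(n)$ be the group generated by the unit vectors in the Clifford algebra with $v^2=|v|^2$. It is a double cover of $O(n)$, with $v$ covering $r_v$. If $\tilde x$ is a lift of $P_x$, then
\begin{equation}\label{eq:adj}
(P_xv)\,\tilde x=(-1)^{|x|}\,\tilde x\,v .
\end{equation}

\begin{lem}\label{lem:sign}
Let $n\ge3$. With suitable sign conventions, the two generators of the summand of $\CF(A,B)$ belonging to $x$ are the two lifts $\pm\tilde x$ of $P_x$, and on a nice diagram
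\[\partial\tilde x=\sum_{\phi\colon x\to y}v(\phi)\,\tilde x .\]
Here $v(\phi)\tilde x$ is regarded as a generator of the summand of $y$. The identification that reverses $A_i$ is $\tilde x\mapsto e_i\tilde x$, up to a constant sign.
\end{lem}

\begin{proof}
We recall how the orientations are constructed \cite[Section 11]{Se}, \cite[Section 3]{AM}. The summand of a generator is its orientation line, which depends only on the two framed tangent spaces. A regular strip of index one gives an isomorphism of orientation lines. This depends only on the framed linearized problem and the translation direction, and it is continuous in families.

For $P\in O(n)$, let $o_P$ be the orientation line of $\R^n$ with its standard frame and $i\R^n$ with the frame $iP$. Twisting a frame by a noncontractible loop changes the Spin structure and reverses the orientation. So $o$ has nontrivial monodromy on both components of $O(n)$, and we may identify the generators of $o_P$ with the lifts of $P$.

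The count of a flow in a nice diagram can be computed with any split complex structure \cite{SW}. For a bigon, the linearized problem is the sum of a rank one problem of index one in the direction $v(\phi)$ and constant problems in the orthogonal directions. Along the $A$-boundary, the translation vector is a positive multiple of $v(\phi)$.

The same is true for a rectangle. Choose the complex structure so that it is a Euclidean rectangle centered at $0\in\mathbb C$. The strip then consists of the pairs $\{\zeta,-\zeta\}$. In the coordinates $z_1+z_2$ and $(z_1-z_2)^2$ on $\mathrm{Sym}^2\mathbb C$, it is constant in the first coordinate and an embedded bigon in the second, and the linearized boundary conditions split accordingly.

All flows therefore belong to one continuous family of isomorphisms $o_P\to o_{r_vP}$, indexed by $(P,v)\in O(n)\times S^{n-1}$. Left multiplication by $v$ is another such family. Since $S^{n-1}$ is connected, the two agree up to a sign depending only on $\det P$. We remove these two signs using two changes of convention: replacing $\partial$ by $-\partial$, and replacing $\partial x$ and $xy$ by $(-1)^{|x|}\partial x$ and $(-1)^{|x||y|}xy$. Neither affects the homology or (F1)--(F3).

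The identification that reverses $A_i$ is also continuous in $P$, so it is $e_i$ times a sign depending on the parity. It anticommutes with $\partial$, and so does $e_i$, because $(r_{e_i}v)e_i=-e_iv$. Hence the sign is constant.
\end{proof}

\section{Arcs and paths}\label{sec:arcs}

A bordered diagram $\HD$ for $M$ consists of a surface $\Sigma$ of genus $g$ with one boundary circle, $g-1$ circles $\al$, $g$ circles $\be$, two $\alpha$-arcs $a,b$, and a point $z\in\partial\Sigma$. Surgering $\Sigma$ along $\al$ gives $T$. We assume that $\HD$ is provincially admissible and, after stabilizing, that $g\ge3$.

Any two diagrams of a bordered manifold are related by isotopies, handleslides, and stabilizations \cite[Proposition 4.10]{LOT}. Any diagram can be made nice by isotopies and handleslides of $\be$ \cite{SW}, \cite[Proposition 8.2]{LOT}; we call these \emph{$\beta$-moves}. Erasing one arc from a nice diagram leaves it nice, since this only merges chains of bigons and rectangles.

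An \emph{arc} is an oriented, properly embedded arc $c\subset\Sigma\setminus\al$. We close it up by attaching a band to $\partial\Sigma$, and set
\[C(c)=\CF(\al\cup c,\be).\]
The basis vector belonging to $c$ is always denoted $e$. If $c$ has slope $s$ in $T$, then $H_*C(c)$ is the sutured Floer homology of $M$ with two sutures of slope $s$. This is also the knot Floer homology of the core of the filling $M(s)$.

No domain enters a collar of $\partial\Sigma$, so changing $c$ in this collar does not change $C(c)$. If two essential arcs have the same slope, we can therefore assume that they are isotopic in $T$ relative to their endpoints. They then differ by isotopies and slides over $\al$, and closing them through the same band gives a transition map $\Psi\colon C(c)\to C(c')$. We may change $\al$ by isotopies and handleslides at the same time.

We regard $\be$ as a variable, and isotope it when admissibility requires. The maps below commute up to homotopy with the equivalences induced by $\beta$-moves. We write
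\[f\doteq f'\]
if $f$ is homotopic to $\pm f'$ with a sign that \emph{does not depend on $\be$}. We will compute such signs by choosing $\be$ so that $M$ is a solid torus. By (F1) and (F2), any composite of transition maps is $\doteq\Psi$.

A \emph{path} $(c_1,\dots,c_m)$ is a sequence of disjoint essential arcs in which the end of $c_i$ is joined to the start of $c_{i+1}$ by a positively oriented interval of $\partial\Sigma$ containing no other endpoints. These intervals are its \emph{corners}. Pushing them slightly into $\Sigma$ gives a single arc $c_1\cdots c_m$.

A domain has multiplicity zero on the right of each corner, so its boundary can pass a corner only in the forward direction. Thus $C(c_1\cdots c_m)$ is filtered, and its differential maps $C(c_i)$ into the $C(c_j)$ with $j\ge i$. Its subquotients are the complexes of the subpaths. The component $C(c_i)\to C(c_{i+1})$ of the differential is the \emph{corner map}.

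\begin{lem}\label{lem:filt}
Let $(c_1,c_2)$ and $(c_1',c_2')$ be paths that are isotopic in $T$. The transition map $C(c_1c_2)\to C(c_1'c_2')$ can be chosen to be filtered, so that the induced maps $C(c_i)\to C(c_i')$ are $\doteq\Psi$. In particular, transition maps intertwine the corner maps up to $\doteq$.
\end{lem}

\begin{proof}
We first describe $\Psi$ for single arcs $c,c'$. Let their closures cross once in the band, at a point $q$. Choose the direction of crossing so that the two quadrants in which a polygon can have an input corner at $q$ are those adjacent to the boundary. A nonnegative domain vanishes in these quadrants. So $q$ is never an input corner, and when $q$ is not a corner all four multiplicities vanish.

The generators containing $q$ therefore span a subcomplex $K\subset\CF(\al'\cup c',\al\cup c)$ which acts by zero on $C(c)$. The quotient $Q$ is the complex obtained by closing $c$ and $c'$ through separate bands. By (F2), the homologies of $K$ and $Q$ are both $H_*((S^1)^{g-1})$. Comparing dimensions over each field shows that $H_*Q$ is a quotient of the total homology $H_*((S^1)^g)$.

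We claim that a homogeneous class in $H_*Q$ which acts by a quasi-isomorphism for every $\be$ is the image of $\pm\theta$. Take $\be$ to consist of translates of $\al$ and a curve meeting $c$ once. Then $H_*C(c)$ is nonzero, free, and relatively $\Z$-graded. So the class has the degree of $\theta$, hence is a multiple of $\theta$, and the multiple is $\pm1$.

Now put a point $w$ just to the left of the corner. The filtration of $C(c_1c_2)$ is the filtration by multiplicity at $w$. The two paths are related by moves that avoid $w$, so (F2) gives a filtered equivalence, which is multiplication by a cycle $\theta$. Let the two paths also cross once at the corner, with the input quadrants being those of $w$ and of the boundary. The associated graded map counts triangles missing $w$, and these vanish near the crossings at the corner and in the band. On $C(c_i)$ it is therefore multiplication by the component of $\theta$ in the complex $Q$ of $(c_i',c_i)$. This component is a homogeneous cycle that acts by a quasi-isomorphism for every $\be$, and the claim applies.
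\end{proof}

\begin{lem}\label{lem:poly}
\begin{enumerate}
\item[(a)] If a path $(c_1,c_2)$ bounds a bigon in $T$, then its corner map is $\doteq\Psi$.
\item[(b)] Let $c_1,c_2,c_3$ be the sides of a triangle in $T$, in counterclockwise order, and identify $C(c_1c_2)$ with $C(c_3)$ by $\Psi$. Then the inclusion $C(c_2)\to C(c_1c_2)$ and the projection $C(c_1c_2)\to C(c_1)$ are $\doteq$ the corner maps of $(c_2,c_3)$ and $(c_3,c_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma~\ref{lem:filt}, we may take $c_2$ to be a close parallel copy $\bar c_1$ of $c_1$ with the opposite orientation. By $\beta$-moves, we may assume the diagram is nice. The region inside the corner is a bigon, and it is the bigon tile of any flow through the corner. Such a flow is therefore one of the thin bigons between $c_1$ and $\bar c_1$. So the corner map is $\tilde x\mapsto e\tilde x$, which is $\doteq\Psi$ by (F3) and Lemma~\ref{lem:sign}.

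(b) Take $c_3$ to be the parallel copy $\bar c_2\bar c_1$ of $c_1c_2$ inside the triangle. In the diagram of the path $(c_2,c_3)$, the point where $\bar c_2$ meets $\bar c_1$ has the boundary on its left. So no domain passes this point in the forward direction. The corner map therefore lands in the subcomplex $C(\bar c_2)$, and it is the corner map of $(c_2,\bar c_2)$. Now apply (a) and (F3). For the same reason, the corner map of $(c_3,c_1)$ is the projection to $C(\bar c_1)$ followed by the corner map of $(\bar c_1,c_1)$.
\end{proof}

\section{Torus complexes}\label{sec:alg}

In this section $\kk$ is a field or a subring of $\Q$. Cutting $T$ along $a$ and $b$ gives a square with sides $c_1,\dots,c_4$, oriented counterclockwise, where $c_1,c_3$ are copies of $a$ and $c_2,c_4$ are copies of $b$. Let $d$ be the diagonal separating $c_1,c_2$ from $c_3,c_4$. The arcs $a,b,d$ cut $T$ into two triangles.

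\subsection{Definitions}

\begin{defn}
A \emph{torus complex} $X=(D,D',\tau_1,\tau_2,\kappa)$ consists of a complex $D=V_1\oplus V_2$ with subcomplex $V_2$, a complex $D'=V_3\oplus V_4$ with subcomplex $V_4$, and odd homotopy equivalences
\[\tau_1\colon V_1\to V_3,\qquad\tau_2\colon V_2\to V_4,\qquad\kappa\colon D\to D'.\]
An \emph{equivalence} is a pair of even filtered homotopy equivalences, of $D$ and of $D'$, that commute with $\tau_1,\tau_2,\kappa$ up to homotopy.
\end{defn}

The \emph{total complex} of $X$ is $D\oplus D'$, with $\kappa$ added to the differential. It is acyclic and has a four-step filtration with quotients $V_i$. The \emph{parity shift} of $X$ has the same maps and the opposite grading. A \emph{twist} of $X$ is obtained by changing the signs of some of $\tau_1,\tau_2,\kappa$. Changing all three gives an isomorphic torus complex.

For torus complexes $X$ and $\bar X$, let $\Mor(X,\bar X)$ be the direct sum of the source and the target of the odd chain map
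\begin{gather*}
\Lambda\colon\Hom_{\mathrm{filt}}(D,\bar D)\oplus\Hom_{\mathrm{filt}}(D',\bar D')\longrightarrow\Hom(V_1,\bar V_3)\oplus\Hom(V_2,\bar V_4)\oplus\Hom(D,\bar D'),\\
\Lambda(u,u')=(\bar\tau_1u_{11},\ \bar\tau_2u_{22},\ \bar\kappa u)-(-1)^{|u'|}(u'_{33}\tau_1,\ u'_{44}\tau_2,\ u'\kappa),
\end{gather*}
with differential $d+\Lambda$. Here $u_{ij}$ is the block from $V_i$ to $\bar V_j$. An equivalence in either variable induces a homotopy equivalence of $\Mor$, and a parity shift only shifts it.

Let $\delta$ be an oriented curve with a local system $E$, in minimal position with $a,b,d$. It meets the square in chords. Let $V_i$ be the sum of the fibers of $E$ at the endpoints of chords on $c_i$, graded by the sign of intersection with $c_i$. Each chord from $c_i$ to $c_j$, with $i<j$, contributes its parallel transport $V_i\to V_j$ to the total differential. The maps $\tau_i$ identify the two copies of each fiber. This defines $X(\delta,E)$, and $X(\gamma)$ is the direct sum over the components of $\gamma$.

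Reversing the orientation of $\delta$ shifts the parity. A twist multiplies the monodromy by $\chi(\delta)$ for a character $\chi\colon H_1(T)\to\{\pm1\}$, and $\chi$ is trivial exactly when the three signs are equal. We write $X^\chi$ for the twist.

\subsection{Classification}
Identify $H_*V_1$ with $H_*V_3$, $H_*V_2$ with $H_*V_4$, and $H_*D$ with $H_*D'$ using $\tau_1,\tau_2,\kappa$. The long exact sequences of $D$ and $D'$ then become two exact triangles on the same three modules. They form a graded representation $R(X)$ of the quiver with vertices $a,b,d$ and one arrow for each of the six corners of the two triangles.

The representation $R(\delta,E)$ of $X(\delta,E)$ has one fiber of $E$ for each point of $\delta\cap(a\cup b\cup d)$. Each piece of $\delta$ in a triangle cuts off a corner and contributes its parallel transport to that arrow.

\begin{lem}\label{lem:tri}
Consider torus complexes for which $H_*V_1$, $H_*V_2$, and $H_*D$ are free. Filtered homotopy classes of maps $D\to\bar D$ correspond bijectively to maps of exact triangles. Moreover, $X\simeq\bar X$ if and only if $R(X)\cong R(\bar X)$.
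\end{lem}

\begin{proof}
Up to filtered equivalence, $D$ is a map $H_*V_1\to H_*V_2$ of modules with zero differential. Its cokernel embeds in $H_*D$ and so is free. Hence $D$ is a sum of the complexes $\kk\to0$, $0\to\kk$, and $\kk\xrightarrow{1}\kk$, whose triangles each have a single nonzero arrow.

For these three complexes, both kinds of maps form a copy of $\kk$ in the following cases, and vanish otherwise: from each complex to itself, from the first to the second, from the second to the third, and from the third to the first. The generators correspond, which proves the first claim. The second follows, because maps between complexes with free homology are homotopic when they agree on homology.
\end{proof}

\begin{prop}\label{prop:class}
Over a field, every torus complex is equivalent to $X(\gamma)$ for a unique multicurve $\gamma$.
\end{prop}

\begin{proof}
A graded representation is a representation of a double cover of the quiver. Impose the relations that consecutive arrows of the same triangle compose to zero. Every vertex has two incoming and two outgoing arrows, and every arrow has one allowed successor and one allowed predecessor. So we have a string algebra in the sense of \cite{CB}. By \cite[Theorems 1.1, 1.2, 1.4]{CB}, every finite-dimensional module is uniquely a sum of string modules and band modules.

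At the end of a string, one of the two triangles fails to be exact. So only bands occur in $R(X)$. A band is a primitive cyclic word in the arrows and their inverses that alternates between the two triangles, together with an indecomposable automorphism. Such words are the primitive closed curves in $T$ in minimal position with $a,b,d$, and the two lifts of a word to the double cover are its two orientations. Thus the bands are the representations $R(\delta,E)$ with $E$ indecomposable. Now apply Lemma~\ref{lem:tri}.
\end{proof}

\begin{prop}\label{prop:integral}
Let $X$ be a torus complex over $\kk\subset\Q$. Then $X\simeq X(\gamma)$ for a multicurve $\gamma$ over $\kk$ if and only if the multicurves of $X$ over $\Q$ and over the residue fields of $\kk$ all have the same shape.
\end{prop}

\begin{proof}
Necessity is clear. Suppose that the shapes agree, and let ``field'' mean $\Q$ or a residue field. The dimensions of $H_*V_i$ and $H_*D$ do not depend on the field. So these modules are free over $\kk$, and $R=R(X)$ commutes with change of coefficients.

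Fix a curve $\delta$ of the common shape. Its word defines a quiver $\Gamma_\delta$ whose underlying graph is a circle, and we pull $R$ back to a representation $N_\delta$ of $\Gamma_\delta$. A local system on $\delta$ is a representation of $\Gamma_\delta$ with invertible arrows. The pullback of $R(\delta',E')$ has $\rk E'$ copies of a string for each maximal finite common subword of $\delta$ and $\delta'$. If $\delta'=\delta$, it has one further summand, $E'$. Hence the string summands of $N_\delta$ and their multiplicities are the same over every field.

Let $S$ be one of these strings; it is defined over $\kk$. The dimensions of the spaces of maps between two strings, or between a string and a local system of given rank, are counts of subwords \cite{Kr}. So $\Hom(S,N_\delta)$ and $\Hom(N_\delta,S)$ have the same dimension over every field, and therefore commute with change of coefficients. Also $\End(S)$ is the sum of $\kk$ and a nilpotent ideal. Composition gives a pairing
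\[\Hom(N_\delta,S)\times\Hom(S,N_\delta)\to\kk,\]
which is nonzero over every field. By the Smith normal form it takes the value $1$, so $S$ splits off $N_\delta$ over $\kk$. Repeating this leaves a summand $E_\delta\subset N_\delta$ whose arrows are invertible over every field, and so over $\kk$.

Adding the inclusions of the fibers of $E_\delta$ into $R$ gives a map $R(\delta,E_\delta)\to R$. It commutes with the arrows in the word by construction. An arrow that leaves a vertex of the word and is not used there follows an incoming arrow of the word in the same triangle, so it kills the image of the fiber. We obtain a morphism $\iota\colon\bigoplus_\delta R(\delta,E_\delta)\to R$.

It remains to check that $\iota$ is an isomorphism over every field. Pull back to all the $\Gamma_\delta$, and work modulo maps that factor through sums of strings. This additive functor sends the bands on our curves to indecomposable objects, and nonisomorphic bands to nonisomorphic objects. By the Krull--Schmidt theorem it reflects isomorphisms between sums of these bands. It sends $\iota$ to an isomorphism by construction. So $\iota$ is an isomorphism, and Lemma~\ref{lem:tri} completes the proof.
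\end{proof}

\subsection{Morphisms and crossings}

\begin{prop}\label{prop:cross}
Over a field, the homology of $\Mor(X(\delta,E),X(\delta',E'))$ has a summand of dimension $\rk E\,\rk E'$ for each crossing, with parity determined by its sign. If $\delta'=\delta^{\pm1}$, it has a further summand $H^*(S^1;E^*\otimes E')$, up to shift. There are no other summands.
\end{prop}

\begin{proof}
The homology is the sum of the kernel and cokernel of the map induced by $\Lambda$ on homology. The target of this map has a block of dimension $\rk E\,\rk E'$ for each pair of points of $\delta$ and $\delta'$ on the same edge.

Lemma~\ref{lem:tri} describes the source. It has a block for each pair of pieces of $\delta$ and $\delta'$ that cut off the same corner, and this block maps isomorphically to the blocks of both shared edges. Two pieces in a triangle that cut off different corners share one edge, from which one turns left and the other right. Exactly one of these two configurations gives a block, and it maps isomorphically to the block of the shared edge.

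The map thus splits over the orbits of pairs of lifts of $\delta$ and $\delta'$ that share an edge. Every linked pair occurs, since two pieces in a triangle always share an edge. Suppose that the lifts share exactly $m$ edges. Up to signs and the block size, they contribute the incidence map $\kk^{m-1+r}\to\kk^m$ of an interval, where $r\in\{0,1,2\}$ is the number of ends that give a block.

If the lifts are unlinked, then $\delta$ leaves to the left at one end and to the right at the other. So $r=1$, and the map is invertible. If they are linked, then $r$ is $0$ or $2$, and the cokernel or the kernel has dimension one. Its parity changes when we reverse one curve, and when we exchange the cases $r=0$ and $r=2$. So does the sign of the crossing.

Lifts that share infinitely many edges coincide, and then $\delta'=\delta^{\pm1}$. After a shift we may take $\delta'=\delta$. The contribution is the cellular cochain complex of the circle with coefficients in $E^*\otimes E'$.
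\end{proof}

\section{The torus complex of a diagram}\label{sec:X}

Take $c_1,\dots,c_4\subset\Sigma$ to be the sides of thin strips around $a$ and $b$, which $\be$ crosses in parallel segments. Number them so that $z$ lies in the corner from $c_4$ to $c_1$.

\begin{defn}
The torus complex $X(\HD)$ has $V_i=C(c_i)$, $D=C(c_1c_2)$, and $D'=C(c_3c_4)$. The map $\kappa$ is the remaining block of the differential of $C(c_1c_2c_3c_4)$. The map $\tau_i$ moves a generator across the strip and sends $\tilde x$ to $e\tilde x$, followed if necessary by a change of almost complex structure.
\end{defn}

By (F3) we have $\tau_i\doteq\Psi$. The arcs $c_1c_2$ and $c_3c_4$ bound a bigon in $T$, so $\kappa\doteq\Psi$ by Lemma~\ref{lem:poly}(a). Thus $X(\HD)$ is a torus complex. The transition map of a $\beta$-move is filtered and commutes with $\tau_i$ up to homotopy. Hence $\beta$-moves preserve $X(\HD)$ up to equivalence and shift.

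Suppose that $\HD$ is nice. Then the diagram of $c_1c_2c_3c_4$ is nice, and the regions inside its three corners are bigons. By Section~\ref{ssec:nice}, a flow through a corner passes no other corner and has no $\alpha$-segment in its interior. It is a \emph{half-strip} of $\HD$, that is, a stack of regions between parallel $\beta$-segments that cut off the corner. The total differential therefore consists of the differentials of the $V_i$ and three corner maps
\[V_1\xrightarrow{f_{12}}V_2\xrightarrow{f_{23}}V_3\xrightarrow{f_{34}}V_4,\]
in which every half-strip acts by $\tilde x\mapsto e\tilde x$.

These formulas make sense in every genus and are unchanged by a stabilization in the region of $z$. If we reorder the curves or reverse a circle of $\al$, then $\tilde x\mapsto(-1)^{|\sigma||x|}\sigma\tilde x$ identifies the two torus complexes up to shift, where $\sigma\in\Pin(g)$ lifts the signed permutation.

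\begin{prop}\label{prop:KP}
Let $\HD$ be nice, and identify $V_3,V_4$ with $V_1,V_2$ by $\tau$. Then $V_1\oplus V_2$, with
\[x\rho_1=(-1)^{|x|}f_{34}x,\qquad x\rho_2=f_{23}x,\qquad x\rho_3=(-1)^{|x|}f_{12}x,\]
is the module $\CFA(\HD;\Z)$ of \cite{KP} for a type $A$ sign assignment. If two nice diagrams have equivalent torus complexes, then their modules are quasi-isomorphic.
\end{prop}

\begin{proof}
Fix a lift of each signed permutation. Our formulas then assign a sign to each formal flow, if the longer chords are given the products of the signs of their factors. We check the axioms of \cite[Section 4]{KP}.

The two flows of a boundary degeneration have equal vectors $v$ in the $\alpha$ case and opposite vectors in the $\beta$ case. This gives (A-1) and (A-2). Axiom (A-3) is the relation $\partial^2=0$ in the nice diagram formed by a neighborhood of the square, with its arcs closed up by bands. Axiom (A-4) follows from $(r_ev)e=-ev$, and (A-5) holds by definition.

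An equivalence of torus complexes gives a filtered chain map of total complexes. After a filtered homotopy, its diagonal blocks commute strictly with $\tau$, so it has eight independent blocks. The minimal bimodule resolution of the torus algebra has eight generators: the two idempotents, the three $\rho_i$, and
\[\rho_3\otimes\rho_2,\qquad\rho_2\otimes\rho_1,\qquad\rho_3\otimes\rho_2\otimes\rho_1.\]
The eight blocks define a module map from the tensor product of the first module with this resolution to the second module, and the chain map equation says that this map is closed. It is a quasi-isomorphism because the diagonal blocks are.
\end{proof}

The other classes of type $A$ sign assignments differ from this one by changing the signs of some $\rho_i$ \cite[Section 5.2]{KP}. Reversing an $\alpha$-arc shifts the parity of the corresponding $V_i$. So the last assertion of the proposition holds for all of these choices.

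Given $\Sigma$, $\al$, the arcs, and a slope $s$, there is a \emph{standard} choice of $\be$ representing the solid torus with meridian $s$. Draw the $g-1$ handles in the square near $z$. Take one curve dual to $\al$ on each handle, together with a straight line of slope $s$.

\begin{lem}\label{lem:line}
For the standard $\be$, $X(\HD)$ is the complex of the line of slope $s$ with the trivial local system $\Z$.
\end{lem}

\begin{proof}
The chords of the line are parallel, so the diagram of $c_1c_2c_3c_4$ is nice. Each chord cuts off one bigon not containing the corner of $z$, and these are the only flows. Every bigon and every $\tau_i$ acts by $e=e^{-1}$. The monodromy is a product of an even number of such factors, so it is trivial.
\end{proof}

\section{Pairing}\label{sec:pair}

We prove Theorem~\ref{thm:pair} with $X(M_i)$ replaced by $X(\HD_i)$, for arbitrary diagrams $\HD_0$ and $\HD_1$. Its second assertion follows from the first and Proposition~\ref{prop:cross}.

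\subsection{The glued diagram}
Make $\HD_0$ nice, with complexes $V_i$ and maps $f_{12},f_{23},f_{34}$. Make $\HD_1$ nice with respect to a basepoint in the \emph{opposite} corner, from $c_2$ to $c_3$, and call its four complexes $W_i$. The path $(c_3,c_4,c_1,c_2)$ then has half-strip maps $h_{34},h_{41},h_{12}$. By Lemma~\ref{lem:poly}(a), the map $h_{41}\colon D_1'\to D_1$ satisfies $h_{41}\kappa_1\doteq\mathrm{id}$.

Divide the torus $\R^2/(2\Z)^2$ into four unit squares. Place the square of $\HD_0$, with its handles, on $[0,1]^2$, and that of $\HD_1$ on $[1,2]^2$, each with $c_1$ at the bottom. Join the ends of $\be_0$, and those of $\be_1$, by straight segments across the two remaining squares. In each of these two squares the segments form a grid. Put the basepoint at $(0,0)$, and set
\[A=(\be_0,\al_1),\qquad B=(-\al_0,\be_1).\]
This diagram $\mathcal G$ is the amalgamation of the two Heegaard splittings, and it represents $Y=-M_0\cup M_1$.

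A generator of $\mathcal G$ has exactly one point in $\be_0\cap\be_1$. It is therefore a pair of generators $x_0$ of $V_i$ and $x_1$ of $W_{i+1}$, where $i=2$ or $i=3$ according to the grid containing that point. Using $\tau$, we may also replace $i$ by $i+2$, with indices modulo $4$.

Away from the basepoint, $\mathcal G$ has four kinds of regions. There are regions of \emph{type $0$} and \emph{type $1$}, which come from the interior regions of $\HD_0$ and $\HD_1$. There are the small rectangles of the grids. Finally there are three \emph{vertex bigons}, around $(1,0)$, $(0,1)$, and $(1,1)$. So $\mathcal G$ is nice.

Within a flow, a row that contains a region of type $0$ contains only regions of type $0$ and vertex bigons. The same holds for columns and type $1$. Since every row meets every column, a flow with regions of both types contains a vertex bigon. Hence the flows of $\mathcal G$ are of three kinds.
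\begin{enumerate}
\item[(i)] Flows with no region of type $0$ and no vertex bigon. These are the flows of $W_{i+1}$, with the $\be_0$-segment through the generator playing the role of the arc.
\item[(ii)] Flows with no region of type $1$ and no vertex bigon. These are likewise the flows of $V_i$, run backwards.
\item[(iii)] Flows containing a vertex bigon. The row and the column through that tile are half-strips of $\HD_0$ and $\HD_1$, at the two corners that meet at the vertex. They determine the flow, and every such pair occurs.
\end{enumerate}

\subsection{Signs}
Order the intermediate basis of $\R^{g_0+g_1-1}$ as $(\al_0,e,\al_1)$. Let $\Pin(g_0)$ act on the first $g_0$ coordinates and $\Pin(g_1)$ on the last $g_1$. The side $c_{i+1}$ is $c_i$ rotated by a positive right angle, so the sign of the point in $\be_0\cap\be_1$ is the product of the signs of the two points on the arcs. Since we reversed $\al_0$, we get $P_x=P_{x_0}^{-1}P_{x_1}$, with lift $\tilde x=\tilde x_0^{-1}\tilde x_1$.

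A flow of kind (i) with vector $v$ in $\HD_1$ has vector $P_{x_0}^{-1}v$ in $\mathcal G$. The same formula holds for a flow of kind (ii) with vector $v$ in $\HD_0$, because $P_{x_0}^{-1}v$ records the $\beta$-boundary of a flow that ends at $x_0$. A flow of kind (iii) has vector $\pm P_{x_0}^{-1}e$, with a sign depending only on the vertex. By Lemma~\ref{lem:sign} and \eqref{eq:adj}, the three kinds send $\tilde x$ to
\[(-1)^{|x_0|}\tilde x_0^{-1}(v\tilde x_1),\qquad(-1)^{|x_0|}(v\tilde x_0)^{-1}\tilde x_1,\qquad\pm(-1)^{|x_0|}(e\tilde x_0)^{-1}(e\,e\,\tilde x_1).\]
In the last expression, the two factors $e$ acting on $\tilde x_1$ are a half-strip map and $\tau^{\pm1}$.

Identify $\tilde x$ with the homomorphism $\varphi$ that sends $\tilde x_0$ to $(-1)^{|x_0|(|x_1|+1)}\tilde x_1$ and kills the other generators. Then
\[\CF(\mathcal G)=\Hom(V_3,W_4)\oplus\Hom(V_2,W_3),\]
and replacing $i$ by $i+2$ is the map $\varphi\mapsto(-1)^{|\varphi|}\tau\varphi\tau^{-1}$. Kinds (i) and (ii) together give the differential $d$. Kind (iii) gives three maps $\varphi\mapsto\pm(-1)^{|\varphi|}h\varphi f$, with $\tau$ inserted where needed, for
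\begin{equation}\label{eq:three}
(f,h)=(f_{23},h_{41}),\qquad(f_{12},h_{34}),\qquad(f_{34},h_{12}).
\end{equation}
The first goes from the first summand to the second, and the other two go back.

\subsection{Comparison with the morphism complex}
In $\Mor(X(\HD_0),X(\HD_1))$, use $h_{41}$ to replace the summand $\Hom(D_0,D_1')$ by $\Hom(D_0,D_1)$. Up to homotopy, the third component of $\Lambda$ becomes
\[\pm u-(-1)^{|u'|}h_{41}u'_{34}f_{23}.\]
Write $k_{ij}$ for the blocks of $\Hom(D_0,D_1)$. Cancel $u_{11},u_{22},u_{12}$ against $k_{11},k_{22},k_{12}$, and cancel $u'_{33},u'_{44}$ against $\Hom(V_1,W_3)$ and $\Hom(V_2,W_4)$. Only $u'_{34}\in\Hom(V_3,W_4)$ and $k_{21}\in\Hom(V_2,W_1)\cong\Hom(V_2,W_3)$ remain.

The differential between these two blocks consists of the direct term $h_{41}u'_{34}f_{23}$ and two zigzags:
\begin{gather*}
k_{21}\to k_{11}\leftarrow u_{11}\to\Hom(V_1,W_3)\leftarrow u'_{33}\to u'_{34},\\
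k_{21}\to k_{22}\leftarrow u_{22}\to\Hom(V_2,W_4)\leftarrow u'_{44}\to u'_{34}.
\end{gather*}
The first zigzag composes with $f_{12}$ and $h_{34}$, and the second with $h_{12}$ and $f_{34}$. So we find the three terms of \eqref{eq:three}.

In both complexes, each term is a constant sign times a composite of operations $\varphi\mapsto h\varphi$ and $\varphi\mapsto(-1)^{|\varphi|}\varphi f$ with $f$ odd. Operations of the first form commute with those of the second up to constant signs. Hence the two complexes agree after changing the signs of some of $h_{12},h_{34},h_{41}$. Rescaling $W_1$ and $W_3$ by signs turns such a change into a twist. Therefore
\[\CF(\mathcal G)\simeq\Mor\big(X(\HD_0),X(\HD_1)^\chi\big)\]
up to shift, for a character $\chi$ that does not depend on $\be_0$ or $\be_1$.

To find $\chi$, take both $\be_i$ to be standard of slope $s$. Then $Y=S^1\times S^2$, and $\HF(Y;\Q)$ has dimension two by (F2). By Lemma~\ref{lem:line} and Proposition~\ref{prop:cross}, the right-hand side is rationally acyclic unless $\chi(s)=1$. So $\chi$ is trivial, which proves Theorem~\ref{thm:pair}. \qed

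\section{Invariance}\label{sec:inv}

\begin{lem}\label{lem:test}
Suppose $\HD$ represents a solid torus and its multicurve over $\Q$ is the meridian with a local system of rank one. Then the monodromy is trivial.
\end{lem}

\begin{proof}
Pair $\HD$ with a standard diagram having the same meridian. The result is $S^1\times S^2$, and the claim follows from Section~\ref{sec:pair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) We have already dealt with $\beta$-moves. Reordering, reorienting, and stabilizing near $z$ were dealt with for nice diagrams, which suffices.

Let $\HD'$ be obtained from $\HD$ by an isotopy or a handleslide of the $\alpha$-curves. By Lemma~\ref{lem:filt}, the transition maps on $D$ and $D'$ are filtered, and they induce maps $\doteq\Psi$ on the $V_i$. Since $\tau_1,\tau_2,\kappa\doteq\Psi$, we get $X(\HD')\simeq X(\HD)^\chi$ with $\chi$ independent of $\be$. Take $\be$ to be standard of slope $s$ for $\HD$. Lemmas~\ref{lem:line} and \ref{lem:test} give $\chi(s)=1$, so $\chi$ is trivial. The statement about $\CFA$ follows from Proposition~\ref{prop:KP}.

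(b) Existence and uniqueness are Proposition~\ref{prop:class}. It remains to change $a$, $b$, and $z$. For a triangulation $\Delta$ of $T$ by three arcs, let $R_\Delta$ be the representation formed by the homologies of the three arcs and the six corner maps. It is defined up to signs on the arrows that do not depend on $\be$. We claim that if $\Delta$ contains $a$ and $b$, then $R_\Delta$ is, up to such signs, the representation of $\gamma_\kk(\HD)$ with respect to $\Delta$.

If the third arc is $d$, this is Lemma~\ref{lem:poly}(b). Otherwise it is $d'=c_2c_3$. By Lemma~\ref{lem:poly}, one triangle of $R_\Delta$ is the long exact sequence of $C(c_2c_3)$. The other is that of $C(c_1d')$, whose total homology is identified with $H_*C(c_4)$ by the corner map. So $R_\Delta$ is read off from the total complex of $X(\HD)$, and we may replace this by the total complex of $\gamma_\kk(\HD)$, which is a sum of chords. A chord joining $c_2$ to $c_3$, or $c_1$ to $c_4$, contributes to the arrow of that corner. Any other chord contributes a fiber at $d'$, joined to its two ends by the arrows of the corners it cuts off. This proves the claim.

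Consequently, two choices of $(a,b,z)$ whose arcs lie in a common triangulation give the same curves. The monodromies on $\delta$ differ by a product of signs, one for each time $\delta$ cuts off a corner, and these signs do not depend on $\be$ or $\kk$.

The six corner counts of $\delta$ are determined by its intersection numbers with the three edges, so they agree in corresponding corners of the two triangles. They are therefore a sum of the corner counts of the three lines parallel to the edges. For these lines the product of signs is $1$, by Lemmas~\ref{lem:line} and \ref{lem:test}. So it is $1$ for every $\delta$. Any two choices of $(a,b,z)$ are joined by a sequence of such steps, which proves (b).

(c) The criterion is Proposition~\ref{prop:integral}. An equivalence $X(M)\otimes\Q\simeq X(\gamma_\Q(M))$ involves finitely many denominators, so the shapes agree for all but finitely many $p$. By \cite[Theorem 1.2]{CLW}, there is a knot in $S^3$ whose integral knot Floer homology has a summand $\Z/p$. For its exterior, the curves over $\F_p$ meet the meridional arc more often, counted with rank, than the curves over $\Q$.
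\end{proof}

\section{L-space gluing}\label{sec:L}

Until the final subsection, $\kk$ is a field. A \emph{line} is a simple nonperipheral curve in $T$. We write $\lambda$ for the rational longitude of $M$.

\subsection{Two constraints on the curves}
Fix a slope and draw it horizontally. The punctures in the plane form rows, and the arc of this slope lifts to the intervals between neighboring punctures. A \emph{strand} of a curve $\delta$ is an intersection with this arc, in minimal position.

Follow $\delta$ upward from a strand. It either reaches the next row, or returns to the same row along a \emph{cap} over $k\ge1$ punctures, to the right or to the left. The \emph{upper type} of the strand is $0$, $k$, or $-k$, respectively. \emph{Cups} and the \emph{lower type} are defined in the same way. A strand is \emph{folded} if its two types are both positive or both negative. We say that $\delta$ makes a \emph{full turn} if, for some slope, it has a strand of type $(1,1)$ or $(-1,-1)$.

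\begin{lem}\label{lem:constraints}
Let $\delta$ be a component of $\gamma_\kk(M)$.
\begin{enumerate}
\item[(a)] The class $[\delta]\in H_1(T)$ is a multiple of $\lambda$.
\item[(b)] The curve $\delta$ is not peripheral. If it makes a full turn, then $[\delta]=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Use a nice diagram. Joining two generators along $\al\cup c_1c_2c_3c_4$ and returning along $\be$ defines a relative grading by $H_1(M)$, which the total differential preserves. The map $\tau_i$ is homogeneous. Its degree is the class of the loop that follows the path from $c_i$ to $c_{i+2}$ and returns across the strip. So the arrows of $R(X(\HD))$ are homogeneous, and their total degree along a closed curve is, up to sign, its class in $H_1(M)$.

We may assume that $\kk$ is infinite. For $\xi\colon H_1(M)\to\Z$ and $t\in\kk^\times$, rescale the elements of degree $m$ by $t^{\xi(m)}$. By uniqueness of the multicurve, the monodromy on $\delta$ is conjugate to its multiple by $t^{\xi(\delta)}$. Taking determinants gives $\xi(\delta)=0$.

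(b) By Theorem~\ref{thm:main}(b), we may take $a$ to have any given slope. Cap off $\partial\Sigma$, close $a$ across the cap, and put basepoints $z$ and $w$ on its two sides. Let $\Phi_w$ count disks with $n_w=1$ and $n_z=0$, and define $\Phi_z$ symmetrically; compare \cite{Sa2}. The relation $\partial^2=0$ for the closed diagram gives
\[\Phi_z\Phi_w+\Phi_w\Phi_z=0\quad\text{on }H_*C(a).\]

If $\HD$ is nice, then the region of $w$ is a bigon adjacent to the region of $z$. By Section~\ref{ssec:nice}, a flow covering $w$ consists of two half-strips glued along $b$. So $\Phi_w=\pm f_{23}\tau_2^{-1}f_{34}$. Both sides commute with $\beta$-moves, so this holds on homology for every diagram. Exchanging the roles of $z$ and $w$ shows that $\Phi_z$ is, up to sign, the composite of the other two corner maps. By Lemma~\ref{lem:poly}(a), the corner map at $z$ is the component $H_*V_4\to H_*V_1$ of $\pm\kappa^{-1}$.

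Thus, on the multicurve, one of $\Phi_w,\Phi_z$ is parallel transport along the caps of length one, and the other along the cups of length one. Both move in the same rotational direction around the punctures. A full turn gives a strand on which one of the two composites is nonzero. By the relation, the other composite is also nonzero there and ends at the same strand. So $\delta$ leaves this strand by a full turn in each of its two directions, around the two ends of the arc, and the two turns end at the same point of $\delta$. A power of $\delta$ is therefore a figure eight around two neighboring punctures. This curve is nullhomologous and not peripheral. Since a peripheral curve makes a full turn, both claims follow.
\end{proof}

\subsection{Tight curves}
As in the peg-board diagrams of \cite{HRW}, shrink the hole of $T$ to a point and pull curves tight in a flat metric. The completed universal cover is a CAT(0) space. A nonperipheral curve is either a line, or is represented by a geodesic made of straight segments from the puncture to itself. At each \emph{bend} between segments, it sweeps out an angle of at least $\pi$ around the puncture, and its direction turns by that angle minus $\pi$.

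The \emph{vectors} of a curve are those of its segments, or its homology class if it is a line. A slope is \emph{free} for a curve, or for a nonempty multicurve, if all its vectors lie strictly on one side of that slope. We record three facts.

\smallskip
(T1) \emph{A slope $s$ is free for $\gamma$ if and only if, for every slope $t$ in a neighborhood of $s$, $\gamma$ crosses the line of slope $t$ at least once and always with the same sign.} Indeed, the crossings with a line are its transverse intersections with the segments. They have the same sign when the vectors lie weakly on one side of it. If one vector lies on $s$ and another does not, then a small rotation of $s$ in one of the two directions separates them.

\smallskip
(T2) \emph{If $\delta$ makes no full turn, then every bend sweeps out at most $2\pi$, and a folded strand forces $\delta$ to have two opposite horizontal vectors.} A larger angle would contain three consecutive ends of an arc of some slope, giving a full turn. At a folded strand, $\delta$ crosses all the arcs that leave one puncture in an open angle of size $2\pi$. So its geodesic has a bend there that sweeps out exactly this angle.

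\smallskip
(T3) \emph{If $\delta$ has a free slope and makes no full turn, then it has smooth representatives whose tangent directions lie arbitrarily close to the convex cone spanned by its vectors.} No two vectors are opposite, so by (T2) each bend turns by less than $\pi$. It suffices to round off the bends.

\smallskip
The Euler characteristic of $\HF(Y)$ is $\pm|H_1(Y)|$ for a rational homology sphere, and zero otherwise. So $Y$ is an L-space over $\kk$ exactly when $\HF(Y;\kk)$ is nonzero and lies in one parity. By Lemma~\ref{lem:constraints}(a), $\lambda$ is not free, and every line in $\gamma_\kk(M)$ has slope $\lambda$. The filling along $\lambda$ is not an L-space. Theorem~\ref{thm:pair}, Lemma~\ref{lem:line}, and (T1) now give
\begin{equation}\label{eq:free}
\LL^\circ_\kk(M)=\{\text{slopes that are free for }\gamma_\kk(M)\}.
\end{equation}

\begin{lem}\label{lem:both}
Let $\delta_0,\delta_1$ be primitive curves that are not lines and make no full turn. If some slope is free for neither, then they have crossings of both signs.
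\end{lem}

\begin{proof}
Draw the slope horizontally. Each $\delta_i$ has a strand, since it is not a line. If all its strands had the same direction, it would have a representative transverse to the horizontal direction, and the slope would be free by (T1). So each $\delta_i$ has both caps and cups.

Among lifts through a fixed lift of the arc, the upper ends are ordered from left to right by their types as follows:
\[-1,\ -2,\ \dots,\ 0,\ \dots,\ 2,\ 1.\]
The same holds for the lower ends. Two such lifts are linked when the orders of their upper and lower ends differ.

\textbf{Case 1: neither curve has a folded strand.} Take a cap of $\delta_0$ and a cup of $\delta_1$. The left foot of the cap has upper type $>0$ and lower type $\le0$. The left foot of the cup has upper type $\le0$ and lower type $>0$. So these two strands give a crossing. The two right feet give the mirror image of this crossing with both orientations reversed, which has the opposite sign.

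\textbf{Case 2: one curve, say $\delta_0$, has a folded strand.} By (T2), no slope is free for $\delta_0$. Suppose the vectors of $\delta_1$ do not all point in one direction. Then infinitely many slopes are free for neither curve. Choose one that is not the slope of any vector. By (T2), we are in Case 1.

We may therefore assume that all vectors of $\delta_1$ are horizontal and point to the right. By (T2), $\delta_1$ runs along a row, passing above some punctures and below others. Its upward strands have types $(+,-)$ and its downward strands have types $(-,+)$. We show that for every strand $\sigma$ of $\delta_0$, some lift of $\delta_1$ crosses the lift of $\delta_0$ through $\sigma$ from its left side to its right side, as seen in the plane at $\sigma$. Since $\delta_0$ has strands in both directions, this gives both signs.

If $\sigma$ is not folded, its types are $(\le0,\ge0)$ or $(\ge0,\le0)$. It is then crossed in this way by an upward or a downward strand of $\delta_1$, respectively.

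If $\sigma$ is folded, then by symmetry we may assume that its types are $(-k,-l)$ with $k\ge2$, since there is no full turn. Number the arcs along the bottom of the strip above $\sigma$ so that its cap joins arc $-k$ to arc $0$. Take a lift of $\delta_1$ that enters this strip through arc $-1$. It leaves through an arc $j\ge0$. If $j>0$, the two caps are interleaved. If $j=0$, its strand there has types $(-1,+)$, so its upper end is to the left of that of $\sigma$ and its lower end is to the right. In either case it crosses from left to right.
\end{proof}

\subsection{The gluing theorem over a field}
Write $\gamma_i=\gamma_\kk(M_i)$ and $Y=-M_0\cup M_1$. By Theorem~\ref{thm:pair}, $Y$ is an L-space exactly when there is a crossing, all crossings have the same sign, and the second sum in that theorem vanishes.

We first note that each $\gamma_i$ has a component that is not a line. Otherwise $\gamma_i$ misses the arc of slope $\lambda_i$, and the sutured Floer homology of $M_i$ with two sutures of that slope vanishes over $\kk$. But this sutured manifold is taut, so its integral homology has a summand $\Z$ \cite[Theorems 1.3 and 1.4]{Ju}. The proof of that result identifies a summand of the complex of a nice diagram with the complex of the decomposed manifold, flow by flow. By Lemma~\ref{lem:sign}, it applies to our orientations.

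Suppose that every slope is free for $\gamma_0$ or for $\gamma_1$. Since $\lambda_i$ is not free for $\gamma_i$, each $\gamma_i$ has a free slope. So no component is nullhomologous, and none makes a full turn. The vectors of $\gamma_i$ span a pointed rational cone $K_i$, and $K_0\cap\pm K_1=0$. In particular, the two multicurves have no curve in common and have nonzero algebraic intersection. By (T3), they have representatives whose intersections all have the same sign. The sign of a crossing is the sum of the signs of the intersections of two lifts, so all crossings have that sign. Hence $Y$ is an L-space.

Conversely, suppose that $Y$ is an L-space. Any two components that are not lines cross, because each fills a subsurface of negative Euler characteristic and $\chi(T)=-1$. Since all crossings have the same sign, such components are homologically nontrivial and $\lambda_0\ne\lambda_1$. It follows that all components of $\gamma_i$ are positive multiples of one class of slope $\lambda_i$. None makes a full turn, by Lemma~\ref{lem:constraints}(b).

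If a slope $s$ is not free for $\gamma_i$, then it is not free for some component that is not a line. This is clear if $s=\lambda_i$. Otherwise the classes of all components lie strictly on one side of $s$, and some vector does not. The component containing that vector is the one we want. By Lemma~\ref{lem:both}, every slope is therefore free for $\gamma_0$ or for $\gamma_1$. Together with \eqref{eq:free}, this proves the first assertion of Theorem~\ref{thm:L} over a field.

\begin{proof}[Proof of Corollary~\ref{cor}]
Cut $Y$ along the torus, and suppose that it is an L-space over $\Q$. Then $\lambda_1$ is free for $\gamma_0$. The filling $M_0(\lambda_1)$ is an integer homology sphere, so $\gamma_0$ is a single curve whose algebraic intersection with $\lambda_1$ is $\pm1$. By (T3), it meets the arc of slope $\lambda_1$ only once. It is therefore a line, which we have shown to be impossible.
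\end{proof}

\subsection{The gluing theorem over $\Z$}

\begin{prop}\label{prop:simple}
If $\LL^\circ_{\F_p}(M)$ is nonempty, then $\gamma_{\F_p}(M)$ and $\gamma_\Q(M)$ have the same shape.
\end{prop}

\begin{proof}
Choose the parametrization so that the slopes of $a,b,d$ are all free for $\gamma_{\F_p}(M)$. By (T3), this multicurve crosses each of the three arcs in one direction only. So each of the three homologies over $\F_p$ lies in one parity. The homologies over $\Z_{(p)}$ are then free and lie in one parity as well.

Recall the grading by $H_1(M)$ from the proof of Lemma~\ref{lem:constraints}. For an arc of slope $s$, its reduction modulo $s$ is the grading by $\mathrm{Spin}^c$ structures on the rational homology sphere $M(s)$. Each of these has Euler characteristic $\pm1$. So every graded piece of the three homologies has rank at most one.

Each exact triangle is thus a sum of exact triangles of free modules of rank at most one. Every nonzero such triangle consists of a single isomorphism. Hence $R(X(M)\otimes\Z_{(p)})$ has a basis on which each arrow is a partial bijection, up to units. It has the same words over $\F_p$ and over $\Q$.
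\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:L}]
Being an L-space over a field depends only on the characteristic. So the second assertion over a field follows from Proposition~\ref{prop:simple} and \eqref{eq:free}.

A manifold is an L-space over $\Z$ if and only if it is an L-space over every $\F_p$. If $\LL^\circ_{\F_p}(M_i)$ is nonempty for all $p$, then all these sets equal $\LL^\circ_\Q(M_i)$, and so does $\LL^\circ_\Z(M_i)$. Otherwise $\LL^\circ_\Z(M_i)$ is empty. This proves the second assertion over $\Z$.

If the first alternative holds for both $M_0$ and $M_1$, then the criterion over $\Z$ is the criterion over every $\F_p$. If instead some $\LL^\circ_{\F_p}(M_i)$ is empty, then the longitude of the other manifold lies in neither set, over $\F_p$ or over $\Z$. The criterion then fails over both, and $Y$ is an L-space over neither.
\end{proof}

\end{document}
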